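\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Or}{\mathcal O}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Hyperbolic 3--orbifolds without tight contact structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for tight contact structures on the
orbifolds whose singular set is a two--bridge knot in $S^3$ of order
$n\geq 3$. In particular, we find closed hyperbolic 3--orbifolds with no
tight contact structure of either sign. The proof uses convex bridge
spheres and bypass rotation in branched covers. We also give hyperbolic
examples with positive first Betti number.
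\end{abstract}

\section{Introduction}

Given a knot $K$ in a closed, connected, oriented 3--manifold $Y$, let
$\Or(K,n)$ be the orbifold with underlying space $Y$ and singular set $K$
of order $n$. A contact structure on an orbifold is given in each
uniformizing chart by a contact structure invariant under the local group
(see e.g.~\cite{He}). We call it \emph{tight} if its lift to at least one
finite manifold cover is tight. A finite cover of $Y$ branched along $K$ is
\emph{fully ramified} if its local degree is at least two at every point
above $K$. Examples are the manifold covers of $\Or(K,n)$, such as the
$n$--fold cyclic branched cover $\Sigma_n(K)$ when $Y=S^3$.

Every nontrivial two--bridge knot bounds a linear plumbing of unknotted
annuli with nonzero framings $f_1,\ldots,f_{2g}$, and we denote it by
$K(f_1,\ldots,f_{2g})$. Thus $K(-1,-1)$ is the right--handed trefoil,
$K(-1,1)$ is the figure--eight knot, and mirroring changes all the signs.
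The knots with all $f_i<0$ are the positive two--bridge knots. We prove:

\begin{thm}\label{t:main}
For $K=K(f_1,\ldots,f_{2g})$ and $n\geq 3$ the following are equivalent:
\begin{enumerate}
\item $\Or(K,n)$ carries a positive tight contact structure;
\item $\Sigma_n(K)$ carries a positive tight contact structure invariant
under the deck group;
\item $K$ is transverse to a positive contact structure on $S^3$ whose
lift to some fully ramified cover is tight;
\item $f_i<0$ for every $i$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:hyp}
Suppose that the $f_i$ take both signs and that $n\geq 3$, with $n\geq 4$
if $K$ is the figure--eight knot. Then $\Or(K,n)$ is a closed hyperbolic
3--orbifold. It carries both positive and negative contact structures, and
none of them is tight.
\end{cor}

A simpler obstruction gives examples of a different kind.

\begin{thm}\label{t:betti}
For every $Y$ there is a knot $K\subset Y\#(S^1\times S^2)$ such that, for
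all large $n$, the orbifold $\Or(K,n)$ is hyperbolic and carries no tight
contact structure of either sign.
\end{thm}

These statements should be compared with what is known for manifolds. A
closed irreducible 3--manifold carries tight contact structures of both
signs if it has $b_1>0$ \cite{Ga,ET} or is toroidal \cite{Co,HKM1}. Etnyre
and Honda~\cite{EH} found the first manifold with no positive tight
structure, and Lisca and Stipsicz~\cite{LS} found all the Seifert fibered
ones. Each of these Seifert manifolds has a negative tight structure.
Whether every closed hyperbolic 3--manifold carries a tight contact
structure is a long--standing question. Our results answer its orbifold and
equivariant versions in the negative, for both signs at once, and show that
the existence theorem for $b_1>0$ fails for orbifolds. They do not answer
the question for manifolds, since they say nothing about noninvariant
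structures on $\Sigma_n(K)$.

The closest earlier work concerns branched covers of transverse knots in
the \emph{standard} contact sphere. Harvey, Kawamuro and
Plamenevskaya~\cite{HKP} showed that the cyclic covers of a quasipositive
braid are Stein fillable (see also~\cite{LP}), which supplies the existence
part of Theorem~\ref{t:main}. They also gave conditions on a braid word
forcing these covers to be overtwisted. Casey~\cite{Ca} proved
overtwistedness for covers of transverse figure--eight knots. For orbifolds
one has to consider all contact structures on $S^3$, because the quotient
of a tight structure can be overtwisted. For instance, overtwisted
right--veering pseudo--Anosov open books of $S^3$ \cite{KR} have tight
cyclic covers of large order \cite{HKM4}. As in \cite{EH} and in the
classification on lens spaces \cite{H1}, we push a convex surface across
bypasses until an overtwisted disk appears. The additional point is that,
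in a fully ramified cover, a bypass can be rotated across the branch
points. This produces bypasses which need not exist in $S^3$.

Section~\ref{s:cover} sets up convex surface theory in the presence of a
branch locus and contains the proof of Theorem~\ref{t:betti}. In
Section~\ref{s:bridge} we restrict the dividing slope of a convex bridge
sphere. In Section~\ref{s:proof} we realize enough slopes to deduce
Theorem~\ref{t:main}. Unless stated otherwise, contact structures are
positive; negative ones are handled by reversing the orientation.

\section{Convex surfaces and branched covers}\label{s:cover}

\subsection*{Lifting contact structures}

Let $K$ be a transverse knot in $(Y,\xi)$, and choose cylindrical
coordinates near $K$ with $\xi=\ker(dz+r^2d\theta)$. Let $\pi\colon M\to Y$
be a finite cover branched along $K$. Near a point above $K$ of local
degree $k$ we give $M$ cylindrical coordinates in which
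$\pi(r,\theta,z)=(r,k\theta,z)$. The pull--back of $\xi$ extends over
$\pi^{-1}(K)$ as $\ker(dz+kr^2d\theta)$. The resulting contact structure
$\wt\xi$ is invariant under deck transformations, and is contactomorphic to
the usual lift \cite{Go,HKP}. The same formula with $k=n$ defines a contact
structure on $\Or(K,n)$. Since $Y$ has contact structures of both signs and
any knot can be made transverse, $\Or(K,n)$ has contact structures of both
signs.

\begin{lem}\label{l:orb}
For $n\geq 3$, every contact structure on $\Or(K,n)$ arises in this way, up
to diffeomorphism, from a contact structure on $Y$ transverse to $K$.
\end{lem}

\begin{proof}
The only plane preserved by a rotation of order $n\geq 3$ is the one normal
to the axis, so the singular set is transverse. A neighbourhood of it has
the form $(S^1\times D^2)/\Z_n$. Average a contact form on $S^1\times D^2$
over $\Z_n$. Moser's argument is equivariant, so near the core we get
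coordinates in which the structure is $\ker(dz+nr^2d\theta)$ and $\Z_n$
rotates $\theta$. Then $(r,n\theta,z)$ are the required coordinates on $Y$.
\end{proof}

\subsection*{Punctured convex surfaces}

We refer to \cite{Gi,H1} for convex surface theory. A closed surface
$S\subset Y$ will always agree with a disk $\{z=\text{const}\}$ near each
point of $S\cap K$. These \emph{punctures} are elliptic points of the
characteristic foliation. A small perturbation away from them makes $S$
convex, with dividing set $\Gamma$ and regions $R_\pm$. A puncture lies in
$R_+$ or in $R_-$ according to the sign with which the positively
transverse knot $K$ crosses $S$.

The contact vector field transverse to $S$ can be taken to be a constant
multiple of $\partial_z$ near each puncture. Indeed, write the invariant
model as $\beta+h\,dt$, with $h=\pm1$ away from $\Gamma$. Near a puncture,
say a positive one, we have $\beta=F(r,\theta)d\theta$ with $\partial_rF>0$
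for $r>0$. Keeping this inequality, we can change $F$ to $\epsilon r^2$
near $r=0$. The characteristic foliation is unchanged, and near the
puncture the model now agrees with $\xi$ under $t=\epsilon z$. Uniqueness
of the contact germ along $S$, relative to these neighbourhoods, gives the
vector field.

It follows that Legendrian realization and bypass attachment can be carried
out in the complement of $K$. The vector field also lifts to $M$, so
$\pi^{-1}(S)$ is convex with dividing set $\pi^{-1}(\Gamma)$.

\begin{lem}\label{l:giroux}
Suppose that $\wt\xi$ is tight, that $S$ is convex and connected, and that
a component of $\Gamma$ bounds a disk with at most one puncture. Then
$\Gamma$ is connected and $\pi^{-1}(S)$ is a union of spheres.
\end{lem}

\begin{proof}
The preimage of the disk is a union of disks, and it meets every component
of $\pi^{-1}(S)$. By Giroux's criterion \cite[Theorem~3.5]{H1}, each
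component is a sphere with connected dividing set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:betti}]
Cut $Y\#(S^1\times S^2)$ along a nonseparating sphere $S$, and join the two
boundary spheres by three arcs which close up to a knot. By
Myers~\cite{My} the arcs can be chosen to have irreducible,
boundary--irreducible, atoroidal and anannular exterior. By the gluing
lemma of the same paper, applied to the thrice--punctured sphere, the
exterior of the resulting knot $K$ has these properties too. By Thurston's
hyperbolization and Dehn filling theorems, $\Or(K,n)$ is hyperbolic for
large $n$.

Suppose that $n\geq 3$ and that $\Or(K,n)$ has a tight contact structure of
either sign. Apply Lemma~\ref{l:orb} and make $S$ convex. As $\Gamma$ is
nonempty, $S\setminus\Gamma$ has at least two disk components, and one of
them contains at most one of the three punctures. A surface covering the
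orbifold $S^2(n,n,n)$ is not a sphere, so this contradicts
Lemma~\ref{l:giroux}.
\end{proof}

\subsection*{Bypasses}

Let $\Sigma$ be a convex surface, with its two sides called \emph{front}
and \emph{back}. An \emph{attaching arc} $\delta$ is an embedded arc
meeting the dividing set transversely, in its endpoints and in one interior
point. That point cuts $\delta$ into two \emph{halves}. Draw $\delta$ from
left to right across three vertical dividing strands, with upper ends
$U_1,U_2,U_3$ and lower ends $L_1,L_2,L_3$. By \cite[Lemma~3.12]{H1},
attaching a bypass along $\delta$ reconnects the ends as follows:
\begin{equation}\label{e:move}
\text{front: } U_2U_3,\ U_1L_3,\ L_1L_2;\qquad
\text{back: } U_1U_2,\ U_3L_1,\ L_2L_3.
\end{equation}
The two rules are mirror images. We orient all pictures and coordinates on
$\Sigma$ so that \eqref{e:move} holds. This choice depends only on the
ambient orientation and on which side is the front.

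We use the following standard facts from \cite{H1,H2,HKM2,HKM3}. As usual,
$\Sigma$ may be moved within an invariant neighbourhood to adjust its
characteristic foliation.

\begin{enumerate}
\item[(B1)] The existence of a bypass along $\delta$ on a given side
depends only on the isotopy class of $\delta$ among attaching arcs.
\item[(B2)] Let $D$ be a compressing disk for $\Sigma$ with a tight
neighbourhood, whose Legendrian boundary meets the dividing set in at least
four points. Then there is a bypass near $D$ along a subarc of
$\partial D$.
\item[(B3)] Call $\delta$ \emph{trivial} for a given side if it lies in a
disk in which the move \eqref{e:move} preserves the dividing set up to
isotopy rel boundary. A trivial arc has a bypass on that side, in any
collar of $\Sigma$.
\item[(B4)] (Bypass rotation \cite{HKM3}.) Let $\delta,\delta'$ be disjoint
attaching arcs whose first halves are opposite sides of a rectangle, with
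$\delta'$ below $\delta$. Assume that the other two sides lie in the
dividing set, and that the rectangle is otherwise disjoint from the arcs
and the dividing set. If $\delta$ has a front bypass, so does $\delta'$.
The same holds if the rectangle lies between the second halves and
$\delta'$ is above $\delta$.
\item[(B5)] If $\delta$ has both a front and a back bypass, the contact
structure is overtwisted.
\end{enumerate}

The direction in (B4) can be read from \eqref{e:move}. After the front move
along $\delta$, the arc $L_1L_2$ joins the first two strands just above
$\delta'$, and this makes $\delta'$ trivial. The second form follows by
rotating the picture through $180^\circ$.

\section{Constraints on convex bridge spheres}\label{s:bridge}

Throughout this section $K$ is a two--bridge knot transverse to a contact
structure $\xi$ on $S^3$, and $\pi\colon M\to S^3$ is a fully ramified
cover with $\wt\xi$ tight. Since disks in $S^3\setminus K$ lift, $\xi$ is
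tight on $S^3\setminus K$.

Fix a bridge sphere $S$, bounding a ball $B_1$ at the back and a ball $B_2$
at the front. All other bridge spheres will be obtained from it by
isotopies transverse to $K$. Identify $(S,S\cap K)$ with $(\R^2,\Z^2)/G$,
where $G$ is generated by the half--turns about points of $\Z^2$. Essential
simple closed curves in $S\setminus K$ correspond to slopes $p/q$, that is,
to primitive vectors $\pm(q,p)$. Two such curves have intersection number
$2\Delta$, where $\Delta(p/q,p'/q')=|pq'-p'q|$. The way a curve partitions
the punctures is recorded by its \emph{parity}, the class of $(q,p)$ mod
$2$. Let $m_i$ be the slope which bounds a disk $D_i\subset B_i\setminus K$.
Since $K$ is connected, $m_1$ and $m_2$ have different parities.

Call $S$ \emph{good} if it is convex with connected dividing set $\Gamma$.
Each arc of $K\cap B_i$ has one end in $R_+$ and one in $R_-$. Hence
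$\Gamma$ is essential, and its slope $s$ has the third parity.

For the rest of the section let $S$ be good. By an
orientation--preserving integral affine change of coordinates, arrange that
$R_+$ is the image of $\{|x|\leq\frac12\}$ and $R_-$ is the image of
$\{\frac12\leq x\leq\frac32\}$. Then $s=\infty$, and $m_1,m_2$ are distinct
rational numbers with odd denominators.

Let $\delta(u,w)$ be the image of the segment $-\frac12\leq x\leq\frac32$
of the line through $(0,u)$ and $(1,w)$. If this line has heights
$y_1,y_2,y_3$ at $x=-\frac12,\frac12,\frac32$, then $\delta(u,w)$ meets
$\Gamma=\{\frac12\}\times\R/2\Z$ in
\[
p_1=-y_1,\qquad p_2=y_2,\qquad p_3=-y_3 .
\]
Thus
\begin{equation}\label{e:points}
p_2-p_1=2u,\qquad p_2-p_3=2w,\qquad p_1-p_3=2(w-u).
\end{equation}
Since $G$ preserves slopes, $\delta(u,w)$ has no transverse
self--crossings. It is therefore an attaching arc disjoint from $K$
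whenever none of $u$, $w$, $w-u$ is an integer. The excluded lines cut the
$(u,w)$--plane into triangular \emph{chambers}, on each of which the
isotopy class of the arc is constant. Note that
$\delta(u+2,w+2)=\delta(u,w)$. Define the \emph{index} of $\delta(u,w)$ to
be $\lfloor w\rfloor-\lfloor u\rfloor$. It equals $\lfloor w-u\rfloor$ or
$\lceil w-u\rceil$.

\begin{lem}\label{l:effect}
Let $\delta(u,w)$ have index $k$. If it has a front bypass disjoint from
$K$, then $k=\lceil w-u\rceil$, and attaching the bypass gives a good
sphere of slope $k-\frac12$. If it has a back bypass disjoint from $K$,
then $k=\lfloor w-u\rfloor$.
\end{lem}

\begin{proof}
The chamber of $(u,w)$ has a side on the line $w-u=k$, so we may assume
that $w-u$ is close to $k$. The arc is then a spiral in a thin annulus $A$
around a curve $c$ of slope $k$. The set $\Gamma\cap A$ consists of two
spanning arcs. The spiral starts on one of them, crosses the other, and
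returns to the first.

Suppose that $w-u>k$. The spiral returns above its starting point, so a
segment of $\Gamma\cap A$ joins $U_1$ to $L_3$. The front move
\eqref{e:move} replaces $\Gamma\cap A$ by a core circle and two
boundary--parallel arcs, one at each component of $\partial A$. Each
component of $S\setminus A$ is a disk in which $\Gamma$ is an arc
separating two punctures. So the new dividing set has three components, two
of which bound once--punctured disks. This contradicts
Lemma~\ref{l:giroux}.

Hence $w-u<k$, and a segment of $\Gamma\cap A$ joins $U_3$ to $L_1$. Now
the move gives two spanning arcs, each running once around $A$ to the left
as it rises. Thus $\Gamma$ changes by a Dehn twist along $c$, and becomes
the curve with vector $(0,1)-2(1,k)$, of slope $k-\frac12$. The statement
about back bypasses is the mirror image.
\end{proof}

Call an attaching arc in $S\setminus K$ \emph{front--admissible} if every
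lift of it to $\pi^{-1}(S)$ has a front bypass in $(M,\wt\xi)$. Define
\emph{back--admissible} in the same way.

\begin{lem}\label{l:exist}
Some arc $\delta(u,w)$ of index $\lceil m_2\rceil$ is front--admissible,
and some arc of index $\lfloor m_1\rfloor$ is back--admissible. If
$m_2\notin\Z$, there is a good sphere of slope $\lceil m_2\rceil-\frac12$.
\end{lem}

\begin{proof}
We treat the front side, the back being its mirror image. Take
$\partial D_2$ to be straight, Legendrian realize it, and make $D_2$
convex.

If $m_2\notin\Z$, then $\partial D_2$ meets $\Gamma$ in at least six
points. By (B2) there is a bypass disjoint from $K$ along a subarc of
$\partial D_2$. Directed so that its first half lies in $R_+$, this subarc
is some $\delta(u,w)$ with $w-u=m_2$. The bypass lifts along every lift of
the arc, and Lemma~\ref{l:effect} gives the index and the new sphere.

If $m_2\in\Z$, the dividing set of $D_2$ is a single arc. Cut $B_2$ along
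$D_2$ and round the edges. A collar $A\subset S$ on one side of
$\partial D_2$, together with the adjacent copy of $D_2$, becomes a disk
$E$ with one dividing arc. Choose a spiral $\delta(u,w)\subset A$ of index
$m_2$, with $w-u$ slightly smaller than $m_2$. As computed above, the front
move along it acts by a Dehn twist along the core of $A$. This twist is
isotopic to the identity in $E$, so the spiral is trivial. Now apply (B3)
to each lift of $E$. The resulting bypasses lie in $\pi^{-1}(B_2)$ and are
attached along the lifts of the spiral.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{l:monotone}
Let $\delta(u,w)$ and $\delta(u',w')$ be attaching arcs with $u'\geq u$ and
$w'\leq w$. If the first is front--admissible, so is the second.
\end{lem}

\begin{proof}
Join $(u,w)$ to $(u',w')$ by a generic path along which the first
coordinate does not decrease and the second does not increase. By (B1) it
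suffices to treat a single wall crossing, at a point $(u_0,w_0)\notin\Z^2$.
Let $\ell\subset\R^2$ be the corresponding segment, and let $p_1,p_2,p_3$
be its points on $\Gamma$. By \eqref{e:points} exactly two of them
coincide. Let $\eta>0$ be small.

{\bf Case 1.} Suppose that $w_0-u_0\in\Z$, so that $p_1=p_3$. Let
$\delta_\pm$ be the image of the broken segment with heights
$y_1\pm\eta$, $y_2\pm\eta$, $y_3\pm2\eta$. Formula \eqref{e:points} also
holds for broken segments, with $u,w$ the heights at $x=0,1$. So
straightening isotopes $\delta_\pm$ through attaching arcs to
$\delta(u_0\pm\eta,w_0\pm\frac32\eta)$. As $w-u$ decreases along the path,
$\delta_+$ represents the chamber before the crossing and $\delta_-$ the
chamber after it.

The two arcs are disjoint, and their first halves bound a thin rectangle
without punctures, with $\delta_-$ below $\delta_+$. Their final endpoints
are at distance $2\eta$ from $p_1$, so they miss this rectangle. The whole
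configuration lifts, and (B4) shows that $\delta_-$ is front--admissible.

{\bf Case 2.} Suppose that $w_0\in\Z$, so that $p_2=p_3\neq p_1$. Let
$\delta_\pm=\delta(u_0\pm\eta,w_0\pm\eta)$. Again $\delta_+$ represents the
chamber before the crossing, and the first halves bound a thin rectangle
with $\delta_-$ below $\delta_+$. The second half of $\ell$ projects to an
embedded arc $\rho\subset R_-$ from $p_2$ to a puncture, traversed there
and back. The second halves of $\delta_+$ and $\delta_-$ leave along
opposite sides of $\rho$, turn around the puncture in opposite directions,
and return along the other side. Thus they meet in $S$. We claim that their
lifts from a common rectangle do not.

Fix a lift of the rectangle, and let $\wt\delta_\pm$ be the lifts
containing its long sides. Let $\wt p_2$ be the corresponding lift of
$p_2$, and let $\rho_0$ be the lift of $\rho$ starting there. It ends at a
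branch point of local degree $k\geq2$. The $k$ lifts of $\rho$ ending at
that point are otherwise disjoint; label them cyclically as $\rho_j$,
$j\in\Z_k$. One of the arcs $\wt\delta_\pm$ runs in along one side of
$\rho_0$ and out along the facing side of $\rho_1$. The other runs in along
the opposite side of $\rho_0$ and out along the facing side of $\rho_{-1}$.
They lie in different sectors of this star, so they are disjoint, even when
$k=2$. They end near lifts of $p_2$ different from $\wt p_2$. Since
$p_1\neq p_2$, these endpoints miss the lifted rectangle.

By (B4), $\wt\delta_-$ has a front bypass. Every lift of $\delta_-$ arises
in this way, so $\delta_-$ is front--admissible.

{\bf Case 3.} Suppose that $u_0\in\Z$, and define $\delta_\pm$ as in
Case~2. Now $\delta_-$ represents the chamber before the crossing. The
rectangle lies between the second halves, while the first halves turn
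around a puncture of $R_+$. The argument of Case~2, with the second form of
(B4), shows that $\delta_+$ is front--admissible.
\end{proof}

\begin{prop}\label{p:order}
In the coordinates above, $m_2<m_1$. Consequently, in any coordinates with
the same orientation, the slope $s$ of a good sphere is such that
$(m_1,s,m_2)$ is in increasing cyclic order on $\R\cup\{\infty\}$.
\end{prop}

\begin{proof}
Suppose that $m_1<m_2$, so that $\lfloor m_1\rfloor<\lceil m_2\rceil$.
Let $\delta(u,w)$ and $\delta(u',w')$ be the front--admissible and
back--admissible arcs of Lemma~\ref{l:exist}, and let $i,j,i',j'$ be the
integer parts of $u,w,u',w'$. Then $j'-i'<j-i$. After translating $(u',w')$
by a multiple of $(2,2)$, we may assume that $i'\in\{i,i+1\}$. It follows
that $j'\leq j$ and $(i',j')\neq(i,j)$.

Every chamber contains a point whose first coordinate lies in
$\frac12+\Z$, and a point whose second coordinate does. If $i'=i$, move the
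two points within their chambers so that $u=u'$. If $j'=j$, move them so
that $w=w'$. In all cases we now have $u'\geq u$ and $w'\leq w$. By
Lemma~\ref{l:monotone}, $\delta(u',w')$ is front--admissible as well as
back--admissible. By (B5), $\wt\xi$ is overtwisted, a contradiction.

The second statement follows because $SL_2(\Z)$ preserves cyclic order.
\end{proof}

\section{Dividing slopes and the proof of Theorem~\ref{t:main}}
\label{s:proof}

We keep the assumptions on $K$, $\xi$ and $\pi$ from
Section~\ref{s:bridge}.

\begin{lem}\label{l:walk}
There are good spheres whose slopes $s_0,\ldots,s_N$ satisfy
\[
\Delta(m_1,s_0)=1,\qquad \Delta(s_j,s_{j+1})=2,\qquad \Delta(s_N,m_2)=1.
\]
\end{lem}

\begin{proof}
Take a small standard contact ball around a point of each arc of
$K\cap B_1$. Since the tangle is trivial, $B_1$ can be shrunk, with its
boundary staying transverse to $K$, to the union of these two balls and a
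1--handle with cocore $D_1$. Make the core of the handle Legendrian, with
its ends on the two dividing curves, and use a standard contact 1--handle.
The boundary is a good sphere whose dividing curve meets $\partial D_1$
twice. Let $s_0$ be its slope.

Given a good sphere of slope $s_j$, normalize so that $s_j=\infty$, and
write $m_2=p/q$ with $q=\Delta(s_j,m_2)$ odd. If $q=1$ we stop. Otherwise
Lemma~\ref{l:exist} gives a good sphere of slope
$s_{j+1}=\lceil m_2\rceil-\frac12$. Then $\Delta(s_j,s_{j+1})=2$ and
\[
\Delta(s_{j+1},m_2)=2q\,|m_2-s_{j+1}|<q,
\]
so the process terminates.
\end{proof}

Recall the classical relation between plumbings and continued fractions
(see~\cite{HT}). The knot $K(f_1,\ldots,f_{2g})$ has a bridge sphere with
primitive vectors $v_0,\ldots,v_{2g+1}$ such that $v_0$ has slope $m_1$,
$v_{2g+1}$ has slope $m_2$, and
\begin{equation}\label{e:chain}
\det(v_{i-1},v_i)=1,\qquad v_{i-1}+v_{i+1}=a_iv_i,\qquad
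a_i=2\varepsilon f_i .
\end{equation}
Here $\varepsilon=\pm1$ depends on our orientation conventions but not on
$K$. We determine it at the end.

\begin{prop}\label{p:sign}
We have $\varepsilon f_i<0$ for every $i$.
\end{prop}

\begin{proof}
Fix $i$, and choose coordinates with $v_{i-1}=(1,0)$ and $v_i=(0,1)$. Since
all the $a_j$ are even, the parities of the $v_j$ alternate between $(1,0)$
and $(0,1)$. These are therefore the parities of $m_1$ and $m_2$, in some
order. So the slope of a good sphere has odd numerator and odd denominator,
and in particular it is finite.

Write $[c_1,\ldots,c_r]=c_1-1/[c_2,\ldots,c_r]$. By \eqref{e:chain},
\[
m_1=-\frac1{[a_{i-1},\ldots,a_1]},\qquad
m_2=-a_i+\frac1{[a_{i+1},\ldots,a_{2g}]},
\]
where the reciprocal of an empty continued fraction is $0$. As all
$|a_j|\geq2$, induction gives $|m_1|<1$ and $|m_2+a_i|<1$. Hence the number
$b=-a_i/|a_i|\in\{\pm1\}$ lies strictly between $m_1$ and $m_2$ on the real
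line.

We claim that $b$ is one of the slopes of Lemma~\ref{l:walk}. Suppose not.
The edge of the Farey tessellation from $b$ to $\infty$ then separates two
consecutive terms of the sequence $m_1,s_0,\ldots,s_N,m_2$. It cannot
separate the first two or the last two, because Farey edges do not cross.
So it separates some $s_j$ from $s_{j+1}$.

Let $\sigma,\sigma'$ be primitive vectors for these two slopes. They have
the same parity and $|\det(\sigma,\sigma')|=2$. Therefore
$t=\frac12(\sigma+\sigma')$ and $t'=\frac12(\sigma-\sigma')$ form a basis
of $\Z^2$, and $s_j,s_{j+1}$ are the remaining vertices of the two Farey
triangles on the edge $tt'$. This is the only Farey edge separating them,
so $b$ is the slope of $t$ or of $t'$. But $t$ and $t'$ each form a basis
with $\sigma$, whereas $b$ has the same parity as $\sigma$. This
contradiction proves the claim.

By Proposition~\ref{p:order}, $(m_1,b,m_2)$ is in increasing cyclic order.
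Since $b$ lies between the other two on the real line, $m_1<b<m_2$. Thus
$b=1$ and $a_i<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (4). An unknotted annulus with negative framing is quasipositive,
and so is a plumbing of quasipositive surfaces \cite{Ru}. Hence $K$ is the
closure of a quasipositive braid, which is transverse to the standard
contact structure. The lift of that structure to $\Sigma_n(K)$ is invariant
under the deck group, and it is Stein fillable by \cite{LP,HKP}, hence
tight. So (4) implies (2). By definition (2) implies (1), and (1) implies
(3) by Lemma~\ref{l:orb}.

By Proposition~\ref{p:sign}, (3) implies that $\varepsilon f_i<0$ for all
$i$. We have just seen that $K(-1,-1)$ satisfies (3), so $\varepsilon=1$.
Thus (3) implies (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:hyp}]
The two--bridge torus knots are those with all $f_i=1$ or all $f_i=-1$, and
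the other nontrivial two--bridge knots are hyperbolic \cite{Me}. For a
hyperbolic knot in $S^3$ and $n\geq3$, the orbifold $\Or(K,n)$ is
hyperbolic unless $K$ is the figure--eight knot and $n=3$ \cite{BP}.
Contact structures of both signs were constructed in
Section~\ref{s:cover}. Neither $K$ nor its mirror satisfies condition (4)
of Theorem~\ref{t:main}, so no contact structure on $\Or(K,n)$ is tight.
\end{proof}

\end{document}
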